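\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Dloc}{D_{\mathrm{loc}}}
\newcommand{\nint}[1]{\lVert #1\rVert}

\title[Semiprime denominators: size and density]{Unit fractions with semiprime denominators:\\ a local--global principle and a density threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D68; Secondary 11B75, 11B30}
\keywords{Egyptian fractions, squarefree semiprimes, subset sums, local--global principle}

\begin{document}

\begin{abstract}
Tang and Li proved that positive rationals $a/b$ with $b$ squarefree are sums of distinct unit fractions whose denominators are products of two distinct primes (Erd\H{o}s Problem \#306). We determine how small these denominators can be. If the obvious size conditions hold with a factor $(\log N)^{3+o(1)}$ to spare, then $a/b$ has a representation with denominators at most $N$ if and only if it has one locally at each prime of $b$. This gives the least possible largest denominator up to a power of its logarithm for every fraction. For almost every fraction in $(0,1]$ it gives the exact value, which is asymptotic to $P\log P\log\log P/\log2$, where $P$ is the largest prime factor of $b$. We also prove a sharp density version: the largest reciprocal sum of a set of semiprimes up to $N$ with no subsum equal to $1$ is asymptotic to $\log\log N\log\log\log N$. The proofs replace the circle method by a sumset argument.
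\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be the set of \emph{semiprimes}, by which we mean products of two distinct primes. Throughout, $\tau=a/b$ is a positive fraction in lowest terms with $b$ squarefree. A \emph{representation} of $\tau$ is a finite set $S\subset\cS$ whose \emph{mass} $\sigma(S)=\sum_{n\in S}1/n$ equals $\tau$. Problem \#306 of \cite{Bloom}, posed by Erd\H{o}s and Graham \cite{ErGr80}, asks whether a representation always exists. Tang \cite{Tan26} showed that it does, and Li \cite{Li26b} gave an elementary proof. We ask how small the denominators can be, and from which subsets of $\cS$ they can be drawn.

Let $D(\tau)$ be the least possible value of $\max S$, and put $T(N)=\sigma(\cS\cap[1,N])\sim\frac12(\log\log N)^2$. There are two obstructions to $D(\tau)\le N$. The first is size. A representation $S\subset[1,N]$ has $1\le|S|\le\tau N$ and $b\le N^{|S|}$, so
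\begin{equation}\label{eq:size}
 \frac1N\max\Big\{1,\frac{\log b}{\log N}\Big\}\le\tau\le T(N).
\end{equation}
The second is local. For a prime $p\mid b$ we have $p\tau\equiv\sum_{pq\in S}q^{-1}\pmod p$. Let $q_p(\tau)$ be the least prime $q$ such that $p\tau$ is congruent modulo $p$ to a sum of inverses of distinct primes up to $q$, other than $p$. It exists by the Cauchy--Davenport theorem. Then
\[
 D(\tau)\ge\Dloc(\tau):=\max_{p\mid b}\,p\,q_p(\tau),
\]
where $\Dloc(\tau)=0$ if $b=1$. Our main theorem says that, once \eqref{eq:size} holds with some room, nothing else is in the way.

\begin{theorem}[Local--global principle]\label{thm:main}
Let $N$ be larger than an absolute constant, put $\Lambda=(\log N)^3(\log\log N)^{10}$, and suppose that
\begin{equation}\label{eq:hyp}
 \frac\Lambda N\Big(1+\frac{\log b}{\log N}\Big)\le\tau\le T(N/\Lambda).
\end{equation}
Then $D(\tau)\le N$ if and only if $\Dloc(\tau)\le N$.
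\end{theorem}

For fixed $\tau$, all large $N$ satisfy \eqref{eq:hyp}, so this contains the theorem of Tang and Li. We shall see that $q_p(\tau)\ll(\log p)^{2+o(1)}$, so only the primes close to $N$ impose a condition. Write $P(b)$ for the largest prime factor of $b$, with $P(1)=1$.

\begin{corollary}\label{cor:size}
\begin{enumerate}[label=(\roman*)]
\item Let $H$ be the least integer $N\ge\max\{6,P(b)\}$ satisfying \eqref{eq:size}. Then
\[
 H\le D(\tau)\ll H(\log H)^3(\log\log H)^{10}.
\]
\item If $\tau\le1$ and $b\ge3$, then $\tau$ has a representation $S$ with
\[
 |S|\ll(\log b)^3(\log\log b)^{10},\qquad \max S\ll b(\log b)^3(\log\log b)^{10}.
\]
\end{enumerate}
\end{corollary}

For a typical fraction there is no loss at all.

\begin{theorem}\label{thm:typical}
As $X\to\infty$, all but $o(X^2)$ of the $\asymp X^2$ fractions $\tau\le1$ with $b\le X$ satisfy
\[
 D(\tau)=P\,q_P(\tau)=\Big(\frac1{\log2}+o(1)\Big)P\log P\log\log P,\qquad P=P(b).
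\]
\end{theorem}

For integer targets, the same method works inside an arbitrary set of semiprimes.

\begin{theorem}[Density threshold]\label{thm:density}
Let $\lambda(N)$ be the largest mass of a subset of $\cS\cap[1,N]$ that contains no representation of $1$. Then
\[
 \lambda(N)=\log\log N\,\big(\log\log\log N+O(1)\big).
\]
\end{theorem}

Removing representations of $1$ one at a time, we see that every $A\subseteq\cS$ with $\limsup\sigma(A\cap[1,N])/T(N)>0$ represents every positive integer. In particular, in any finite colouring of $\cS$, one colour class does so. No such statement holds for $b>1$, since $A$ may omit the multiples of a prime of $b$.

We do not obtain the optimal power of the logarithm in Theorem~\ref{thm:main} and Corollary~\ref{cor:size}. The exponent $3$ cannot be replaced by a number below $1$: if $b$ is a primorial, a representation of $1/b$ needs $\gg\log b/\log\log b$ terms, so $D(1/b)\gg b\log b/\log\log b$. We expect $1+o(1)$ to be the truth. This would imply that, for every prime $p$, the inverses of the primes up to $(\log p)^{1+o(1)}$ have subset sums in all classes modulo $p$. For every $p$ we can prove this only with exponent $2+o(1)$.

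\subsection*{Outline}
We regard $pq\in\cS$ as an edge joining the primes $p$ and $q$. To \emph{cancel} a prime $u$ is to subtract some edges at $u$ from the target so that $u$ leaves its denominator. This is a subset sum problem modulo $u$, which we solve with few neighbours in \S\ref{sec:cancel}. Cancelling one prime brings in others, so the process needs a way to end. It ends in a \emph{hub} (\S\ref{sec:hub}): a bipartite graph between two scales of primes whose subgraphs attain every fraction with a suitable denominator in the middle fifth of their range.

For Theorem~\ref{thm:main} the target may be almost as small as $1/N$, so the edges must be close to $N$. A prime of size $z$ must then be cancelled by primes of size about $N/z$. We arrange the dyadic scales in a \emph{ladder} that zigzags from $\sqrt N$ to the pair of scales $(\log N)^{1+o(1)}$ and $N/(\log N)^{1+o(1)}$, where a single hub is placed (\S\ref{sec:ladder}). Theorem~\ref{thm:typical} then reduces to the local problem for almost all primes (\S\ref{sec:typical}). For Theorem~\ref{thm:density} we split an arbitrary graph into hubs and a small remainder, and show that hubs sharing a single prime can be merged (\S\ref{sec:density}).

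\subsection*{Relation to previous work}

\emph{Semiprime denominators.} Butler, Erd\H{o}s and Graham \cite{BEG15} represented the integers using products of three primes. Li \cite{Li26a} did so with two primes, and also treated fractions above a threshold. The full problem was settled by the circle method, first in Tang's Lean development \cite{Tan26} and then in \cite{Li26b}. The construction in \cite{Li26b} uses denominators up to $2y^{11}$ for $\tau\le1/400$, where $y>P(b)$ is sufficiently large and is not computed. Watanabe \cite{Wat26} proved that the shortest representation of $1$ has $47$ terms. We know of no earlier estimate of the order of $D(\tau)$, and of no density or colouring theorem for semiprimes.

\emph{Unrestricted denominators.} There the analogue of $D$ was studied by Bleicher and Erd\H{o}s \cite{BlEr76}, and the bound $b(\log b)^{1+o(1)}$ is due to Yokota \cite{Yok88}; see also \cite{LS24}. The optimal length $O(\log\log b)$ was obtained in \cite{OAI26}; see \cite{BvD26}. The colouring and density theorems are due to Croot \cite{Cro03} and Bloom \cite{Blo21}. Our lower bound for $\lambda(N)$ is Pomerance's construction \cite[Appendix~A]{Blo21}, restricted to semiprimes.

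\emph{What we adopted.}
\begin{itemize}
\item From \cite{Li26b} we take the use of a bipartite graph between two separated scales, and the divisor count of Lemma~\ref{lem:count}. A count of this kind also appears in \cite{Mar00}.
\item Successive cancellation of primes is the method of Croot \cite{Cro01} and Martin \cite{Mar00}. An absorbing set for unit fractions is used in \cite{CFH24}.
\item The growth argument of Lemma~\ref{lem:growth} follows Erd\H{o}s and Heilbronn \cite{EH64} and Olson \cite{Ols68}. The collision count of Lemma~\ref{lem:collide} is standard, and a similar one is used in \cite{BvD26}.
\item The iteration of Pl\"unnecke's inequality in Lemma~\ref{lem:interval} comes from work on additive bases \cite{LMP10,HdQ16}. Finishing with Lev's theorem is a device of Conlon, Fox and Pham \cite{CFP21}.
\end{itemize}

\emph{What is new here.} Besides the statements, the new ingredients are the sumset construction of hubs, which does not need a complete bipartite graph, the ladder, and the merging argument.

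\section{Inputs and two consequences}\label{sec:inputs}

We reserve $p,q,u,v,w$ for primes. Implied constants are absolute. We use the prime number theorem, Mertens' estimates and the bound $\prod_{p\le x}p\le4^x$ freely. Only Corollary~\ref{cor:size}(ii) needs Hoheisel's theorem \cite{Hoh30} that, for some $\theta<1$, the gap after a prime $p$ is $O(p^\theta)$. We also quote three combinatorial results, in which $hZ$ denotes the $h$-fold sumset of $Z$.
\begin{itemize}
\item \emph{Pl\"unnecke--Ruzsa} (see \cite{Pet12}). If $Y,Z\subset\Z$ are finite and nonempty and $|Y+Z|\le\alpha|Y|$, then $|hZ-hZ|\le\alpha^{2h}|Y|$.
\item \emph{Lev} \cite[Corollary~1]{Lev10}. Let $Y_1,\dots,Y_k\subseteq[0,l]$ be integer sets with at least $m\ge3$ elements each, none contained in an arithmetic progression of difference greater than $1$. If $k\ge2\lceil(l-1)/(m-2)\rceil$, then $Y_1+\dots+Y_k$ contains a block of consecutive integers of length $k(m-1)$.
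\item \emph{Mader} \cite{Mad72}. A graph of average degree at least $4k$ has a $k$-connected subgraph.
\end{itemize}

The next lemma trades many copies of one set for single copies of many sets.

\begin{lemma}\label{lem:interval}
Let $h,t\ge1$ and $n\ge12$ be integers. Let $Z_1,\dots,Z_r\subseteq[0,tn]$ be integer sets with $0\in Z_i$ and $\{1,\dots,n\}\subseteq hZ_i-hZ_i$ for every $i$. Put $g=\lceil2h\log\log_2n\rceil$. If $r\ge6g^2t$, then $Z_1+\dots+Z_r$ contains $3n+1$ consecutive integers.
\end{lemma}
\begin{proof}
For finite nonempty $Y\subset\Z$, Pl\"unnecke--Ruzsa gives $|Y+Z_i|\ge|Y|(n/|Y|)^{1/(2h)}$, that is,
\[
 \log_2\frac n{|Y+Z_i|}\le\Big(1-\frac1{2h}\Big)\log_2\frac n{|Y|}.
\]
Starting from $Y=\{0\}$, we find that a sum of $g$ of the sets has at least $m=\lceil n/2\rceil$ elements. It lies in $[0,gtn]$. It is not in a progression of difference greater than $1$, because $1\in hZ_i-hZ_i$. Since $m-2\ge n/3$, Lev's theorem applies to $6gt$ such sums formed from disjoint groups of the $Z_i$. It gives a block of length $6gt(m-1)>3n$.
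\end{proof}

\begin{lemma}[Greedy step]\label{lem:greedy}
Let $M\ge6$ and $0\le z\le T(M)$. There is $S\subseteq\cS\cap[1,M]$ with $0\le z-\sigma(S)\le2/M$. If $z\le1$, we may also require $|S|\ll\log\log M$ and $\prod_{n\in S}n\le M^{O(1)}$.
\end{lemma}
\begin{proof}
List $\cS$ as $n_1<n_2<\cdots$. Considering the numbers $2p$, we have $n_{i+1}\le2n_i$ by Bertrand's postulate and $n_{i+1}-n_i\ll n_i^\theta$ by Hoheisel's theorem. Run through the $n_i\le M$, subtracting $1/n_i$ from $z$ whenever the result is nonnegative. If nothing is skipped, the remainder is $0$. Otherwise, from the first skip onwards, the remainder after step $i$ is less than $1/n_i$, because $1/n_i-1/n_{i+1}\le1/n_{i+1}$. The last $n_i$ exceeds $M/2$, which proves the first claim.

If $z\le1$, only $O(1)$ steps precede the first skip. After it, subtracting $1/n_{i+1}$ leaves less than $1/n_i-1/n_{i+1}\ll n_{i+1}^{\theta-2}$. So the next denominator chosen is $\gg n_{i+1}^{2-\theta}$, and the second claim follows.
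\end{proof}

\section{Cancelling one prime}\label{sec:cancel}

For a prime $u$, let $\bar w$ be the inverse of $w$ modulo $u$, with the convention $\bar u=0$. For a finite set $W$ of primes put
\[
 \Sigma_u(W)=\Big\{\sum_{w\in S}\bar w:\ S\subseteq W\Big\}\subseteq\Z/u\Z .
\]
We say that $W$ \emph{covers} $u$ if $\Sigma_u(W)=\Z/u\Z$. In that case we can cancel $u$ with $W$: for every rational $z$ with squarefree denominator there is $S\subseteq W\setminus\{u\}$ such that $z-\sum_{w\in S}1/(uw)$ has denominator prime to $u$. We say that $W$ covers $u$ \emph{three times} if it has three disjoint subsets that cover $u$.

Let $K\ge2$ be an integer and $s\not\equiv0\pmod u$. Call $w$ \emph{invisible} for $(u,s)$ if $\nint{s\bar w/u}<1/K$, where $\nint\cdot$ is the distance to $\Z$. Call $W$ \emph{$K$-separating} for $u$ if, for every such $s$, at most half of its elements are invisible.

\begin{lemma}[Divisor count]\label{lem:count}
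For $y\ge2$, at most $(4y/K+2)\log(uy)/\log y$ primes in $(y,2y]$ are invisible for $(u,s)$.
\end{lemma}
\begin{proof}
If $w\ne u$ is invisible, then $tw\equiv s\pmod u$ for some integer $t$ with $|t|<u/K$. So $w$ divides an integer that is congruent to $s$ and has absolute value less than $2uy/K\le uy$. There are at most $4y/K+1$ such integers. Each is nonzero, and so has at most $\log(uy)/\log y$ prime factors exceeding $y$. The remaining term allows for $w=u$.
\end{proof}

\begin{lemma}[Growth]\label{lem:growth}
Let $W$ be $K$-separating for $u$, and let $Y\subseteq\Z/u\Z$ have density $\alpha>0$. Then the complement of $Y+\Sigma_u(W)$ has density at most $\alpha^{-1}e^{-|W|/(20K)}$. In particular, $W$ covers $u$ if $|W|>40K\log u$.
\end{lemma}
\begin{proof}
We add the sets $\{0,\bar w\}$ to $Y$ one at a time. Suppose that at most $|W|/4$ primes have been used and that the current set $Y'$ has density $\rho<1$. It suffices to find an unused prime that multiplies the odds $\rho/(1-\rho)$ by at least $e^{1/(5K)}$.

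Put $f(t)=|(Y'+t)\setminus Y'|/u$, so that $f(t+t')\le f(t)+f(t')$. If $c_s$ are the normalised Fourier coefficients of the indicator function of $Y'$, then
\[
 f(t)=\sum_{s\ne0}|c_s|^2\Big(1-\cos\frac{2\pi st}u\Big),\qquad\sum_{s\ne0}|c_s|^2=\rho(1-\rho).
\]
For each $s\ne0$, at least a quarter of the unused primes $w$ are not invisible. For these, the average of $\cos(2\pi js\bar w/u)$ over $0\le j<K$ is at most $1/(2K\nint{s\bar w/u})\le\frac12$. So the average of $f(j\bar w)$ over unused $w$ and $0\le j<K$ is at least $\rho(1-\rho)/8$. As $f(j\bar w)\le jf(\bar w)$, some unused $w$ has $f(\bar w)\ge\rho(1-\rho)/(4K)$. Adding $\{0,\bar w\}$ multiplies the odds by at least $1+1/(4K)\ge e^{1/(5K)}$.

For the last assertion take $Y=\{0\}$; the complement then has density less than $1/u$.
\end{proof}

\begin{corollary}\label{cor:local}
For large $p$ and every $\tau$ with $p\mid b$, we have $q_p(\tau)\ll(\log p)^2\log\log p$.
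\end{corollary}
\begin{proof}
Take $K=\lceil40\log p\rceil$ and $y=C(\log p)^2\log\log p$, and let $W$ be the set of primes in $(y,2y]$. Then $|W|\ge y/(2\log y)$, while by Lemma~\ref{lem:count} at most $y/(4\log y)$ of them are invisible for any $(p,s)$. If the constant $C$ is large, $W$ covers $p$ by Lemma~\ref{lem:growth}.
\end{proof}

For most primes we can do better, by starting the growth from a set that is already large. In the rest of this section $N$ is large, and
\[
 L=\log N,\qquad\ell=\log\log N .
\]

\begin{lemma}\label{lem:collide}
Let $B$ be a set of $m=\lceil\log_2N\rceil$ primes up to $2N$, and let $1\le x\le N/2$. Then all but $O(x/L^3)$ of the primes $u\in(x,2x]\setminus B$ satisfy $|\Sigma_u(B)|\ge u/L^5$.
\end{lemma}
\begin{proof}
For distinct $S,S'\subseteq B$, the rational $\sum_{w\in S}1/w-\sum_{w\in S'}1/w$ is nonzero. Its numerator is at most $m(2N)^m$ in absolute value, so it has $O(L^2)$ prime factors. Let $\pi_u$ be the probability that two independent uniform subsets of $B$ are distinct and give the same sum modulo $u$. Then $\sum_{u\notin B}\pi_u\ll L^2$. By Cauchy--Schwarz, $1/|\Sigma_u(B)|\le2^{-m}+\pi_u\le1/u+\pi_u$. So every exceptional $u$ has $\pi_u>(L^5-1)/(2x)$.
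\end{proof}

\begin{lemma}[Small covering sets]\label{lem:pool}
Let $L\ell^3\le y\le N$, and let $\cG$ consist of at least two thirds of the primes in $(y,2y]$.
\begin{enumerate}[label=(\roman*)]
\item If $y\ge L^2\ell^2$ and $2\le z\le N$, then some $W\subseteq\cG$ with $|W|\ll L\log z$ covers every prime $u\le z$.
\item There is $W\subseteq\cG$ with $|W|\asymp L\ell$ that, for each $1\le x\le N/2$, covers all but $O(x/L^3)$ of the primes in $(x,2x]\setminus W$ three times.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $K=\lceil400L\rceil$, and let $\cG'$ be any set of at least half of the primes in $(y,2y]$. For $u\le N$, Lemma~\ref{lem:count} bounds the number of invisible primes by $(0.02+o(1))y/\log y\le|\cG'|/16$. Let $3L\le M\le|\cG'|$. A random $M$-element subset of $\cG'$ has more than $M/2$ elements invisible for a given $(u,s)$ with probability at most $2^M16^{-M/2}<N^{-2}$. There are at most $N^2$ pairs $(u,s)$. So some $M$-element subset of $\cG'$ is $K$-separating for all $u\le N$.

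For (i), take $M=\lceil41K\log z\rceil$, which is less than $|\cG|$ as $|\cG|\gg L^2\ell$, and apply Lemma~\ref{lem:growth}.

For (ii), choose in turn pairwise disjoint sets $W_1,B_1,\dots,W_6,B_6\subseteq\cG$, where $W_j$ is $K$-separating for all $u\le N$ and has $\lceil140K\ell\rceil$ elements, and $B_j$ has $\lceil\log_2N\rceil$ elements. This is possible because $L\ell=o(y/\log y)$. Let $W$ be their union. Suppose that $u$ is not exceptional in Lemma~\ref{lem:collide} for any $B_j$. By Lemma~\ref{lem:growth}, the complement of $\Sigma_u(B_j\cup W_j)$ has density at most $L^5e^{-7\ell}<\frac12$. Hence the union of any two of the six sets $B_j\cup W_j$ covers $u$.
\end{proof}

\section{Hubs}\label{sec:hub}

For a finite set $X$ of primes, put $Q_X=\prod_{p\in X}p$ and $G_X=Q_X^{-1}\Z$. A finite set $A\subset\cS$ \emph{fills} an interval $I$ \emph{over} $X$ if every element of $G_X\cap I$ is the mass of a subset of $A$. Since $G_X+G_{X'}=G_{X\cup X'}$ and $G_X\cap G_{X'}=G_{X\cap X'}$, we have the following way of splitting a fraction.

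\begin{lemma}\label{lem:split}
If $z\in G_{X\cup X'}$ and $I$ is a closed interval of length at least $1/Q_{X\cap X'}$, then there is $z_1\in G_X\cap I$ with $z-z_1\in G_{X'}$.
\end{lemma}
\begin{proof}
The $z_1\in G_X$ with $z-z_1\in G_{X'}$ form a coset of $G_{X\cap X'}$, and every such coset meets $I$.
\end{proof}

In this section $y$ is a large integer and $x\ge2y$. We consider a bipartite graph $A\subset\cS$ without isolated vertices, between \emph{centres} in $(x,2x]$ and \emph{leaves} in $(y,2y]$. Let $V$ be the set of leaves and $V_u$ the set of neighbours of a centre $u$. The edges at a centre have total mass at most $1/x$. For $S\subseteq V_u$ write $\psi_u(S)=\sum_{v\in S}1/(uv)$, and put
\[
 Y_u=\{\psi_u(S):S\subseteq V_u\}\cap G_{V_u},\qquad R_X=G_X\cap\Big[-\frac1{2x},\frac1{2x}\Big].
\]
Thus $Y_u$ consists of the contributions of $u$ in which $u$ itself cancels. We first show that, if repetitions and signs are allowed, these generate all small fractions over $V_u$.

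\begin{lemma}\label{lem:star}
If $V_u$ covers $u$ three times, then $R_{V_u}\subseteq hY_u-hY_u$ with $h=50y$.
\end{lemma}
\begin{proof}
Partition $V_u$ into three parts that cover $u$, and call a set \emph{simple} if it lies in one part. Write $\psi=\psi_u$ and $\Delta=Y_u-Y_u$, and let $\equiv$ denote congruence modulo $G_{V_u}$.

\emph{Step 1: exchanging two sets.} Suppose that $\psi(S)\equiv\psi(S')$ and that $S\cup S'$ misses one of the parts. Choose $S''$ in that part with $\psi(S'')\equiv-\psi(S)$. Then
\begin{equation}\label{eq:swap}
 \psi(S)-\psi(S')=\psi(S\cup S'')-\psi(S'\cup S'')\in\Delta .
\end{equation}

\emph{Step 2: carrying.} Let $S$ and $F$ be simple, with $S$ in the first part, say. Choose $F'$ in the second part with $\psi(F')\equiv\psi(F)$, and then $F''$ in the first part with $\psi(F'')\equiv\psi(S\cup F')$. Two applications of \eqref{eq:swap} give $\psi(S)+\psi(F)\in\psi(F'')+2\Delta$. By induction, a sum of $k$ values of $\psi$ on simple sets lies in $\psi(F)+2k\Delta$ for some simple $F$.

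\emph{Step 3: partial fractions.} Let $z\in R_{V_u}$, so that $|uz|\le1$. Write $uz=\sum_{v\in V_u}c_v/v-j$ with integers $0\le c_v<v$ and $-1\le j\le|V_u|$. We absorb $j$ by changing $|j|$ of the $c_v$ by $\pm v$. This gives $z=\sum_vc_v/(uv)$ with $|c_v|\le4y$. The positive terms add up to $\sum_{k=1}^{4y}\psi(\{v:c_v\ge k\})$, which is a sum of $12y$ values on simple sets. The same holds for the negative terms. By Step~2,
\[
 z\in\psi(F)-\psi(F^*)+48y\Delta
\]
with $F$ and $F^*$ simple. Since $z\equiv0$, we have $\psi(F)\equiv\psi(F^*)$, and \eqref{eq:swap} gives $z\in(48y+1)\Delta$. As $0\in\Delta$, the lemma follows.
\end{proof}

Call two centres \emph{linked} if the product of their common neighbours is at least $4x$. Fix an integer $t\ge1$. A \emph{team} is a set of at most $t$ centres that is connected under linking and contains a neighbour of every leaf. With $C_0$ a large absolute constant, we call $A$ a \emph{hub} if
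\begin{enumerate}[label=(H\arabic*)]
\item $V_u$ covers $u$ three times, for every centre $u$;
\item there are $\lceil C_0t(y\log y)^2\rceil$ disjoint teams whose edges have total mass at most $\sigma(A)/20$.
\end{enumerate}
We fix such teams, and let $X(A)$ consist of the leaves and of the centres outside these teams.

\begin{proposition}\label{prop:hub}
A hub $A$ fills $[0.4\,\sigma(A),\,0.6\,\sigma(A)]$ over $X(A)$.
\end{proposition}
\begin{proof}
\emph{Step 1: one team.} If $Q_{X\cap X'}\ge4x$, then $R_{X\cup X'}\subseteq R_X+R_{X'}$: apply Lemma~\ref{lem:split} with $I$ the interval of radius $1/(4x)$ about $z/2$. Order a team $F$ so that each centre after the first is linked to an earlier one. Then $R_V\subseteq\sum_{u\in F}R_{V_u}$. By Lemma~\ref{lem:star}, the set $Y_F=\sum_{u\in F}Y_u$ satisfies
\[
 0\in Y_F\subseteq G_V\cap[0,t/x],\qquad R_V\subseteq hY_F-hY_F .
\]

\emph{Step 2: all the teams.} Put $n=\lfloor Q_V/(2x)\rfloor$. By (H1) we have $Q_V\ge2^{|V_u|}\ge x^3$, so $n$ is large and $Q_V/x\le3n$. Also $\log\log n\ll\log y$. If $C_0$ is large, Lemma~\ref{lem:interval}, with $3t$ in place of $t$, applies to the integer sets $Q_VY_F$. So the edges at the teams fill, over $V$, an interval of length at least $3n/Q_V\ge1/x$. This interval lies in $[0,M_0]$, where $M_0\le\sigma(A)/20$ is the mass of these edges.

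\emph{Step 3: the other centres.} Suppose that the edges considered so far fill $[\alpha,\beta]$ over some $X\supseteq V$, with $\beta-\alpha\ge1/x$. Let $u$ be a new centre, whose edges have mass $m\le1/x$. We claim that with these edges we fill $[\alpha+m/3,\beta+2m/3]$ over $X\cup\{u\}$.

Set aside a subset of $V_u$ that covers $u$ and whose edges have mass at most $m/3$. Given $z\in G_{X\cup\{u\}}$ in the new interval, subtract the other edges at $u$ one by one until the remainder is at most $\beta$. Each edge has mass at most $1/(xy)$, so the remainder is still at least $\alpha+m/3$. Now cancel $u$ with the subset set aside. The result lies in $G_X\cap[\alpha,\beta]$, which proves the claim.

The interval never becomes shorter, so we can add all the centres outside the teams. With $M=\sigma(A)$, the final interval contains $[M_0+\frac13(M-M_0),\frac23(M-M_0)]\supseteq[0.4M,0.6M]$.
\end{proof}

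\section{The ladder}\label{sec:ladder}

We now prove Theorem~\ref{thm:main}. One direction was shown in the introduction, so assume \eqref{eq:hyp} and $\Dloc(\tau)\le N$. Keep the notation $L,\ell$, so that $\Lambda=L^3\ell^{10}$, and put
\[
 N_1=\frac N{L^2\ell^3},\qquad\mu=\frac1{L\ell^3}.
\]

\subsection{The construction}
For $i\ge0$, let $J_i$ be the set of primes in $(2^i,2^{i+1}]$. Define integers $\nu$ and $i_0$ by
\[
 2^{\nu+3}\le N<2^{\nu+4},\qquad L\ell^3\le2^{i_0}<2L\ell^3 .
\]
The \emph{levels} are the integers in $[i_0,\nu-i_0]$, each listed once, in the order
\[
 i_0,\quad\nu-i_0,\quad i_0+1,\quad\nu-i_0-1,\quad\dots
\]
Let $i^-$ be the predecessor of a level $i\ne i_0$. Then $i+i^-\in\{\nu,\nu+1\}$, so every edge between $J_i$ and $J_{i^-}$ lies in $(2^\nu,N]$ and has mass $\asymp1/N$.

Following this order, we choose a set $W_i\subseteq J_i$ with $|W_i|\asymp L\ell$ at each level. First let $V=W_{i_0}$ be given by Lemma~\ref{lem:pool}(ii) with $\cG=J_{i_0}$. At a later level $i$, call a prime of $J_i$ \emph{good} if $W_{i^-}$ covers it three times. All but $O(2^i/L^3)=o(|J_i|)$ primes of $J_i$ are good, so Lemma~\ref{lem:pool}(ii) gives a set $W_i$ of good primes. All primes not declared good are called \emph{bad}.

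\subsection{The descent}
We subtract edges from $\tau$ until the remainder lies in $G_V$, and then use a hub.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: a small target.} If $\tau\le\mu$, put $\tau_1=\tau$. Otherwise apply Lemma~\ref{lem:greedy} with $z=\tau-\mu/2$ and $M=N/\Lambda$. Subtracting the resulting edges from $\tau$ leaves $\tau_1\in[\mu/2,\mu]$. In both cases $\Lambda/N\le\tau_1\le\mu$. Let $b_1$ be the denominator of $\tau_1$, and put $\beta=\log b_1$. By \eqref{eq:hyp} we have $\log b\le\tau NL/\Lambda$, and $\tau\ll\ell^2$. Hence
\begin{equation}\label{eq:beta}
 \beta\ll\log b+\frac N\Lambda\ll\frac N{L^2\ell^8}.
\end{equation}

\emph{Step 2: large bad primes.} Let $p>N_1$ be a bad prime dividing $b_1$. Step~1 used no edge at $p$, so $p\mid b$ and $p\tau_1\equiv p\tau\pmod p$. Since $\Dloc(\tau)\le N$, we can cancel $p$ with edges $pq\le N$. Here $q<L^2\ell^3$, so these edges have mass $\ll\ell/N_1$. There are $O(\beta/L)$ such primes $p$, and the total mass used is $\ll L\ell^4\beta/N$. The new denominator $b_2$ divides $b_1\prod_{q<L^2\ell^3}q$, and has no bad prime factor above $N_1$.

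\emph{Step 3: the other bad primes.} For each $i$ such that $J_i$ contains a bad prime dividing $b_2$, put $j=\min\{\nu-i-2,\nu-i_0\}$. As $2^i<N_1$, we have $2^j\gg L^2\ell^3$, so $j$ is a level other than $i_0$. By Lemma~\ref{lem:pool}(i), some set $W_i'$ of $O(L(i+1))$ good primes in $J_j$ covers every prime of $J_i$. Cancel each bad prime $p\in J_i$ dividing $b_2$ with $W_i'$.

Each edge used at $p$ is at most $2^\nu$. It exceeds $2^{\nu-2}$, unless $p\le2^{i_0}$, in which case it exceeds $p2^{\nu-i_0}$. So the mass used in this step is
\[
 \ll\frac LN\Big(\sum_{p\mid b_2}\log p+2^{i_0}\sum_{p\le2^{i_0}}\frac{\log p}p\Big)\ll\frac{L\beta+L^3\ell^3}N .
\]
The indices $i$ that occur either satisfy $i\ll\ell$, or are such that $J_i$ contains a prime factor of $b_1$. Hence $\sum_i|W_i'|\ll L\ell^2+L\min\{\beta,L^2\}$. Only good primes now divide the denominator.

\emph{Step 4: the good primes.} Go through the levels $i\ne i_0$ in reverse order. At level $i$, cancel with $W_{i^-}$ each prime of $J_i$ that divides the current denominator. The final remainder $\tau_2$ lies in $G_V$. Every prime cancelled here divides $b_2$ or lies in some $W_i'$ or $W_i$. Their number is therefore
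\begin{equation}\label{eq:m}
 m\ll\beta+L^2\ell^3+L\min\{\beta,L^2\},
\end{equation}
and the mass used is $\ll mL\ell/N$.

\emph{Step 5: the remainder is positive.} Adding up Steps 2--4,
\[
 0\le\tau_1-\tau_2\ll\frac{L\ell^4\beta+L^3\ell^4+L^2\ell\min\{\beta,L^2\}}N .
\]
If $\tau\le\mu$, then $\beta=\log b$, and this is $\ll L^2\ell^4(L+\log b)/N\le\tau_1/\ell^6$ by \eqref{eq:hyp}. If $\tau>\mu$, it is $\ll1/(L\ell^4)\ll\tau_1/\ell$ by \eqref{eq:beta}. In both cases
\[
 \frac\Lambda{2N}\le\tau_2\le\mu .
\]

\emph{Step 6: the hub.} Put $y=2^{i_0}$ and $x=2^{\nu-i_0}$. There are $\asymp N/(L^2\ell^3)$ good primes in $J_{\nu-i_0}$. By \eqref{eq:beta} and \eqref{eq:m}, only a proportion $o(1)$ of them were cancelled in Step~4. For each of the others, the edges joining it to $V$ have mass $\asymp L\ell/N=o(\tau_2)$. Together these edges have mass $\gg1/(L\ell^2)$, which exceeds $3\mu$. So we can choose a set $U$ of these primes such that the complete bipartite graph $A$ between $U$ and $V$ has
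\[
 2\tau_2\le\sigma(A)\le2.1\,\tau_2 .
\]
Condition (H1) holds because the centres are good. Every single centre is a team, so we take $t=1$. Condition (H2) then asks for $O(L^2\ell^8)$ centres, whose edges have mass $O(L^3\ell^9/N)=o(\tau_2)$. Thus $A$ is a hub. By Proposition~\ref{prop:hub}, $\tau_2$ is the mass of a subset of $A$.

\emph{Step 7: no edge is repeated.} All the edges used are at most $N$. Those of Step~1 are at most $N/\Lambda<N_1$, and all later ones exceed $N_1$. Each edge of Step~2 has exactly one end that is a bad prime above $N_1$, and no later edge has such an end. Each edge of Step~3 has exactly one bad end and is at most $2^\nu$, while the edges of Steps~4 and~6 exceed $2^\nu$. Finally, in Steps~4 and~6 an edge between $J_i$ and $J_{i^-}$ is used only on behalf of its end in $J_i$, and $U$ avoids the primes cancelled in Step~4. So the edges are distinct and form a representation of $\tau$.
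\end{proof}

Note that if $\tau\le\mu$, then all the denominators in this representation exceed $N_1$.

\begin{proof}[Proof of Corollary~\ref{cor:size}]
(i) The lower bound holds because $N=D(\tau)$ satisfies \eqref{eq:size} and is at least $\max\{6,P(b)\}$. For the upper bound take $N=CH(\log H)^3(\log\log H)^{10}$ with $C$ a large constant. Then $N/\Lambda\ge2H$, which gives \eqref{eq:hyp}. Corollary~\ref{cor:local} gives $\Dloc(\tau)\le N$.

(ii) By (i) we may assume that $b$ is large. Apply Lemma~\ref{lem:greedy} with $z=\tau-1/b$ and $M=b$. Subtracting $O(\log\log b)$ edges, all at most $b$, from $\tau$ leaves $\tau'\in[1/b,3/b]$. Its denominator $b'$ satisfies $\log b'\ll\log b$ and $P(b')\le b$. Take $N=Cb(\log b)^3(\log\log b)^{10}$. If $C$ is large, Theorem~\ref{thm:main} and Corollary~\ref{cor:local} apply to $\tau'$. Since $\tau'\le\mu$, we get a representation of $\tau'$ inside $(N_1,N]$, and $N_1>b$. It has at most $\tau'N\le3N/b$ terms.
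\end{proof}

\section{Typical fractions}\label{sec:typical}

To represent most residues modulo $p$ by subset sums one needs about $\log_2p$ primes. We show that, for almost all $p$, the first $(1+o(1))\log_2p$ primes are enough.

\begin{proposition}\label{prop:typical}
There is a set $\mathcal E$ of primes with $\sum_{p\in\mathcal E}1/p<\infty$ and the following property. As $p\to\infty$ outside $\mathcal E$, we have $q_p(\tau)=(1/\log2+o(1))\log p\log\log p$ unless $p\tau$ lies in a certain set of $o(p)$ classes modulo $p$.
\end{proposition}
\begin{proof}
Let $x$ be a large power of $2$ and $p\in(x,2x]$. Put $N=2x$, $L=\log N$ and $m=\lceil\log_2N\rceil$. Let $B$ be the set of the first $m$ primes and $y$ its largest element, so that $y\sim L\log L/\log2$. The first $m-\lceil\sqrt m\rceil$ primes have only $o(p)$ subsets, which gives the lower bound.

For the upper bound, put $j=\lceil3L/\log y\rceil$ and $K=\lceil y^{3/4}\rceil$. Let $W$ consist of the $2j$ primes that follow $y$. Since $j=o(m)$, they are all $(1+o(1))y$.

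Suppose that $W$ is not $K$-separating for $p$. Then, for some $0<s<p$, there are $j$ invisible primes $w\in W$. For each of them there is an integer $c_w$ with
\[
 w\mid s+pc_w,\qquad|c_w|\le2y/K+1 .
\]
These $j$ primes and the integers $c_w$ determine $p$. Indeed, if $(p',s')$ has the same data, then all $j$ primes divide $sp'-s'p$. As $|sp'-s'p|<4x^2<y^j$, we get $s/p=s'/p'$, so $p=p'$. Hence the number of such $p$ is at most $4^j(4y/K+3)^j=x^{3/4+o(1)}$.

Put into $\mathcal E$ these primes and the exceptions in Lemma~\ref{lem:collide}. This adds $O(x/L^3)$ primes from $(x,2x]$, so $\sum_{p\in\mathcal E}1/p$ converges. For the remaining $p$, Lemma~\ref{lem:growth} shows that the complement of $\Sigma_p(B\cup W)$ has density at most $L^5e^{-j/(10K)}$. This tends to $0$, because $j/K=L^{1/4-o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Put $z=\exp\sqrt{\log X}$. We discard those $b\le X$ that have no prime factor above $z$, those that have a prime factor above $z$ in $\mathcal E$, and those that have prime factors $p>z$ and $p'\in(p/\log^2p,p)$. The first two classes have $o(X)$ elements. By Mertens' estimate, the third has $\ll X\sum_{p>z}\log\log p/(p\log p)=o(X)$ elements.

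Fix a remaining $b$ and put $P=P(b)$. As $a$ runs over $1,\dots,b$, the residue of $Pa/b$ takes each value modulo $P$ equally often. So we discard only $o(b)$ numerators if we require that $a\ge b/\log X$ and that Proposition~\ref{prop:typical} applies at $P$.

By Corollary~\ref{cor:local}, every other prime $p\mid b$ has $p\,q_p(\tau)\ll P\log\log P$. Hence $\Dloc(\tau)=P\,q_P(\tau)$. Call this number $N$. Since $N>z$ and $1/\log X\le\tau\le1$, condition \eqref{eq:hyp} holds. Theorem~\ref{thm:main} gives $D(\tau)=N$.
\end{proof}

\section{The density threshold}\label{sec:density}

We keep the notation $J_i$. Call a pair $(i,j)$ \emph{admissible} if $j\ge j_0$, a large absolute constant, and $j^{100}\le2^i\le2^{j/10}$. The next lemma finds a hub in any fairly dense graph between two such scales.

\begin{lemma}\label{lem:piece}
Let $(i,j)$ be admissible, and put $y=2^i$ and $x=2^j$. In a bipartite graph between $J_j$ and $J_i$, suppose that at least $x/j^3$ primes of $J_j$ have degree at least $y/j^3$. Then the graph contains a hub $\Gamma$ with $\sigma(\Gamma)\le\frac1{10}$, such that every $p\in X(\Gamma)$ satisfies $1/p\le\sigma(\Gamma)/20$.
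\end{lemma}
\begin{proof}
Let $\mathcal U$ be the set of primes in $J_j$ of degree at least $y/j^3$.

\emph{Step 1: covering.} For $u\in\mathcal U$, split $V_u$ into three parts of size at least $y/(4j^3)$. With $K=j^5$, Lemma~\ref{lem:count} gives at most $4y/j^4+2j\le y/(8j^3)$ invisible primes for each $s$. So each part is $K$-separating. As $y\ge j^{100}$, each part covers $u$ by Lemma~\ref{lem:growth}. This gives (H1).

\emph{Step 2: a well-connected set of centres.} Two centres with $j$ common neighbours are linked, since $y^j\ge4x$. Among any $m=2j^3$ elements of $\mathcal U$, two are therefore linked: otherwise their neighbourhoods would have a union of size at least $2y-m^2j/2>y$. By Tur\'an's theorem, the linking graph on $\mathcal U$ has average degree at least $|\mathcal U|/m-1$. By Mader's theorem, it has a $k$-connected subgraph with $k=\lceil x/(9j^6)\rceil$.

Start with the vertex set of this subgraph. As long as some prime of $J_i$ has at least one and at most $y^5$ neighbours in the current set, remove these neighbours. Each prime triggers a removal at most once, so at most $y^6\le x^{3/5}$ centres are removed. Let $U$ be the set that remains, and let $\Gamma$ consist of all the edges at $U$. Then $|U|\ge x/(10j^6)$, so
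\[
 \frac1{40j^9}\le\sigma(\Gamma)\ll\frac1j .
\]
As every vertex of $\Gamma$ exceeds $j^{100}$, this gives both inequalities in the statement.

\emph{Step 3: teams.} Delete any set of at most $y^5$ centres from $U$. What is left is still connected under linking, and still contains a neighbour of every leaf of $\Gamma$. A shortest linking path in it has fewer than $2m$ vertices, because alternate vertices are pairwise unlinked. Choose one neighbour of each leaf and join them all to a fixed centre by shortest paths. This gives a team with $t=2my$.

We can therefore choose $\lceil C_0t(y\log y)^2\rceil$ disjoint teams one after another, since together they have $O(j^6y^4\log^2y)\le y^5$ centres. Their edges have mass at most $y^5/x\le x^{-1/2}\le\sigma(\Gamma)/20$. This gives (H2).
\end{proof}

Call two hubs $\Gamma,\Gamma'$ \emph{adjacent} if $X(\Gamma)\cap X(\Gamma')\ne\emptyset$. One common prime is enough to combine them, because its reciprocal is much smaller than the intervals they fill.

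\begin{lemma}[Merging]\label{lem:merge}
Consider a family of edge-disjoint hubs as in Lemma~\ref{lem:piece}, connected under adjacency and of total mass $M$. Their union fills $[0.45M,0.55M]$ over $\bigcup X(\Gamma)$. If $M\ge2$, it contains a representation of $1$.
\end{lemma}
\begin{proof}
Add the hubs one at a time, each adjacent to an earlier one. The case of a single hub is Proposition~\ref{prop:hub}. Suppose that the hubs added so far have mass $M$ and fill $I=[0.45M,0.55M]$ over $X$. Let the next hub have mass $M'$. It fills $I'=[0.4M',0.6M']$ over a set $X'$, and some $p\in X\cap X'$ has $1/p\le\min\{M,M'\}/20$.

Let $z\in G_{X\cup X'}$ lie in $[0.45(M+M'),0.55(M+M')]$. The interval $I\cap(z-I')$ has length at least $\min\{0.1M,0.05M'\}\ge1/p$. By Lemma~\ref{lem:split}, $z$ is the sum of an element of $G_X\cap I$ and an element of $G_{X'}\cap I'$. This completes the induction.

If the total mass is at least $2$, then at some stage it lies in $[2,2.1]$. The interval filled at that stage contains $1$.
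\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
\emph{The upper bound.} Let $A\subseteq\cS\cap[1,N]$ contain no representation of $1$. First discard the edges $vu$ with $v<u$, $v\in J_i$ and $u\in J_j$ for which $(i,j)$ is not admissible. Apart from $O(1)$ edges, these have $v\ll(\log u)^{100}$ or $v>(u/2)^{1/10}$. By Mertens' estimate their mass is at most
\[
 \sum_{u\le N}\frac{\log\log\log N+O(1)}u=\log\log N\,\big(\log\log\log N+O(1)\big).
\]

For each admissible $(i,j)$, remove hubs from the graph between $J_i$ and $J_j$ for as long as Lemma~\ref{lem:piece} applies. At most $2\cdot2^{i+j}/j^3$ edges are then left, of mass at most $2/j^3$. Summed over $i\le j$ and over $j$, this is $O(1)$.

It remains to bound the mass of the removed hubs. Group them into components under adjacency. Let a component $c$ have mass $M_c$, let $X_c$ be the union of its sets $X(\Gamma)$, and put $h_c=\sum_{p\in X_c}1/p$. By Lemma~\ref{lem:merge}, $M_c<2$. By (H2), the edges with both ends in $X_c$ carry at least $\frac{19}{20}$ of $M_c$, so $M_c\le\frac{20}{19}\cdot\frac12h_c^2\le h_c^2$. Multiplying the two bounds gives $M_c\le\sqrt2\,h_c$. The sets $X_c$ are disjoint, so
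\[
 \sum_cM_c\le\sqrt2\sum_{p\le N}\frac1p\ll\log\log N .
\]

\emph{The lower bound.} Let $p_0$ be a large constant, and let $A$ consist of the semiprimes $pq$ with $p_0<p\le\sqrt N$ and $q\le\frac12\log p$. By Mertens' estimate, $\sigma(A)=\log\log N\,(\log\log\log N+O(1))$. Let $S\subseteq A$ be nonempty, and let $p$ be the largest prime dividing an element of $S$. All neighbours of $p$ in $S$ are at most $\frac12\log p$. So the numerator of $\sum_{pq\in S}1/q$ is positive and at most $4^{\frac12\log p}\log p<p$. Hence $p$ divides the denominator of $\sigma(S)$, and $\sigma(S)\ne1$.
\end{proof}

\section*{Use of AI}
The results, proofs and text of this paper were produced by an AI system. Unlike the proofs in \cite{Tan26} and \cite{Li26b}, they have not been formalised.

\begin{thebibliography}{99}
\bibitem{BlEr76} M.~N. Bleicher and P.~Erd\H{o}s, \emph{Denominators of Egyptian fractions}, J. Number Theory 8 (1976), 157--168.
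\bibitem{Bloom} T.~F. Bloom, \emph{Erd\H{o}s Problems}, Problem 306, \url{https://www.erdosproblems.com/306}.
\bibitem{Blo21} T.~F. Bloom, \emph{On a density conjecture about unit fractions}, arXiv:2112.03726.
\bibitem{BvD26} T.~F. Bloom and W.~van Doorn, \emph{Optimal bounds for the length and number of unit fraction representations}, arXiv:2611.33241.
\bibitem{BEG15} S.~Butler, P.~Erd\H{o}s and R.~L. Graham, \emph{Egyptian fractions with each denominator having three distinct prime divisors}, Integers 15 (2015), A51.
\bibitem{CFH24} D.~Conlon, J.~Fox, X.~He, D.~Mubayi, H.~T. Pham, A.~Suk and J.~Verstra\"ete, \emph{A question of Erd\H{o}s and Graham on Egyptian fractions}, arXiv:2404.16016.
\bibitem{CFP21} D.~Conlon, J.~Fox and H.~T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766.
\bibitem{Cro01} E.~S. Croot, \emph{On unit fractions with denominators in short intervals}, Acta Arith. 99 (2001), 99--114.
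\bibitem{Cro03} E.~S. Croot, \emph{On a coloring conjecture about unit fractions}, Ann. of Math. 157 (2003), 545--556.
\bibitem{ErGr80} P.~Erd\H{o}s and R.~L. Graham, \emph{Old and new problems and results in combinatorial number theory}, Monogr. Enseign. Math. 28, Geneva, 1980.
\bibitem{EH64} P.~Erd\H{o}s and H.~Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. 9 (1964), 149--159.
\bibitem{HdQ16} H.~Hatami and V.~de Quehen, \emph{On the additive bases problem in finite fields}, arXiv:1607.00563.
\bibitem{Hoh30} G.~Hoheisel, \emph{Primzahlprobleme in der Analysis}, Sitzungsber. Preuss. Akad. Wiss. (1930), 580--588.
\bibitem{Lev10} V.~F. Lev, \emph{Consecutive integers in high-multiplicity sumsets}, Acta Math. Hungar. 129 (2010), 245--253; arXiv:0806.4580.
\bibitem{LMP10} V.~F. Lev, M.~E. Muzychuk and R.~Pinchasi, \emph{Additive bases in abelian groups}, arXiv:0812.2613.
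\bibitem{Li26a} S.~Li, \emph{Every natural number is a sum of distinct semiprime unit fractions}, arXiv:2606.15159.
\bibitem{Li26b} S.~Li, \emph{Unit fractions with semiprime denominators: an elementary proof of Erd\H{o}s Problem \#306}, arXiv:2609.32140.
\bibitem{LS24} Y.~P. Liu and M.~Sawhney, \emph{On further questions regarding unit fractions}, arXiv:2404.07113.
\bibitem{Mad72} W.~Mader, \emph{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte}, Abh. Math. Sem. Univ. Hamburg 37 (1972), 86--97.
\bibitem{Mar00} G.~Martin, \emph{Denser Egyptian fractions}, Acta Arith. 95 (2000), 231--260.
\bibitem{Ols68} J.~E. Olson, \emph{An addition theorem modulo $p$}, J. Combin. Theory 5 (1968), 45--52.
\bibitem{OAI26} OpenAI, \emph{Short Egyptian fractions}, preprint, 2026, \url{https://github.com/openai/math}.
\bibitem{Pet12} G.~Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.
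\bibitem{Tan26} Y.~Tang, Lean~4 development for Erd\H{o}s Problem \#306, version 0.0.3, Zenodo, 2026.
\bibitem{Wat26} T.~Watanabe, \emph{Integral sums of reciprocals of distinct squarefree semiprimes}, arXiv:2612.20843.
\bibitem{Yok88} H.~Yokota, \emph{On a problem of Bleicher and Erd\H{o}s}, J. Number Theory 30 (1988), 198--207.
\end{thebibliography}

\end{document}
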